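\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\title{Deterministic static dictionaries in sorting time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of constructing a static dictionary without randomness. The
task is to store $n$ keys of $w$ bits each in $O(n)$ words, so that a lookup
makes a constant number of memory accesses. The construction of
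Ru\v{z}i\'c~\cite{Ruz08} costs $O(\lg\lg n)$ times as much as sorting the keys.
We remove this factor in two standard models.

\emph{External memory:} With blocks of $B$ words and an internal memory of
$\Omega(B+\lg w)$ words, a dictionary can be constructed deterministically in
$O(\sort(n))$ I/Os, for every key length. A lookup takes $O(1)$ I/Os whenever
$w=O(\lg n)$ or $B=\Omega(\lg w)$.

\emph{Logarithmic cost:} On a RAM that is charged for the bits it handles, a
dictionary can be constructed deterministically in time linear in the length of
the input. For keys of $O(\lg n)$ bits, the construction takes time $O(n\lg n)$
and a lookup takes time $O(\lg n)$. Both bounds are optimal.

Both results come from an algorithm that finds a well-balanced linear hash
function for a given set while sorting only $O(nw)$ bits in total. We do not
improve the known bound for the unit-cost word RAM.
\end{abstract}

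\section{Introduction}

A \emph{static dictionary} stores a set $X\subseteq\{0,1\}^w$ of $n$ keys, each
with a word of associated data. A lookup for $x$ decides whether $x\in X$ and,
if so, returns its data. Fredman, Koml\'os and Szemer\'edi~\cite{FKS84} achieved
linear space and constant lookup time together, and gave a randomized
construction that runs in expected linear time. It has been open since then
whether the construction can be made deterministic at no asymptotic cost.

The gap has narrowed in several steps. Raman~\cite{Ram96} and Alon and
Naor~\cite{AN96} chose hash functions by the method of conditional expectations.
Miltersen~\cite{Mil98} obtained construction time $O(n^{1+\epsilon})$ on the
word RAM, and Hagerup, Miltersen and Pagh~\cite{HMP01} obtained $O(n\lg n)$.
Ru\v{z}i\'c~\cite{Ruz08} then reduced the cost to $O(\lg\lg n)$ times that of
sorting, both on the word RAM and in external memory. To our knowledge his
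bounds are still the best published ones.

For \emph{dynamic} dictionaries, a factor of this size was recently shown to be
unavoidable. Yingchareonthawornchai and Zuzic~\cite{YZ26} ruled out
deterministic constant time in linear space, and Hu, Kuszmaul, Kuszmaul and
Liang~\cite{HKKL26} raised the lower bound to $\Omega(\lg\lg n)$ per operation.
We show that static dictionaries need no such factor in the following two
models.

\begin{definition}[Models]
In the \emph{external memory model}~\cite{AV88}, a word has $w\ge\lg n$ bits.
One I/O moves a block of $B$ words between the disk and an internal memory of
$M$ words, in which computation is free. We write
$\sort(n)=\ceil{n/B}\cdot\max\{1,\log_{M/B}(n/B)\}$ for the cost of merge sort.

The \emph{logarithmic-cost RAM}~\cite{CR73,AHU74} has registers that hold
non-negative integers. We allow indirect addressing, addition, subtraction,
comparison, shifts and bitwise Boolean operations. The time taken by an
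instruction is the total length in bits of its operands, its result and the
addresses it uses.
\end{definition}

\subsection{External memory}

\begin{theorem}[Result 1, external memory]\label{thm:io}
There is a constant $C$ such that, if $M\ge C(B+\lg w)$, a dictionary of $O(n)$
words for any $n$ keys of $w$ bits can be constructed deterministically in
$O(\sort(n))$ I/Os. A lookup takes $O(1+(\lg w)/B)$ I/Os. If $w=O(\lg n)$, it
takes $O(1)$ I/Os for every $B$.
\end{theorem}

The previous deterministic bound was $O(\sort(n)\lg\lg n)$~\cite{Ruz08}. Ours
equals the cost of the usual randomized constructions, which sort the keys by
their hash values (see, e.g.,~\cite{BPZ07}). The term $(\lg w)/B$ pays for
reading the description of one hash function. This description is the same for
all lookups, so the term disappears if it is kept in internal memory.

\subsection{Logarithmic cost}

\begin{theorem}[Result 2, logarithmic cost]\label{thm:ram}
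The following can be constructed deterministically on the logarithmic-cost RAM.
\begin{enumerate}
\item[(a)] For $n$ keys of $O(\lg n)$ bits, in time $O(n\lg n)$: a dictionary of
$O(n\lg n)$ bits with lookup time $O(\lg n)$.
\item[(b)] For a set of binary strings of total length $N$, in time $O(N)$: a
dictionary of $O(N)$ bits in which a lookup for $x$ takes time $O(|x|+\lg N)$.
Here strings are packed $\ceil{\frac12\lg N}$ bits to a register, and the data of
a string has $O(\lg N)$ bits.
\end{enumerate}
\end{theorem}

The times in (a) are those needed to read the input and the query. In this
setting Ru\v{z}i\'c's bound is $O(n\lg\lg n)$ word operations, which translates
to time $O(n\lg n\lg\lg n)$.

Whether $O(n)$ \emph{unit-cost} word operations suffice remains open. Our
algorithm gains by sorting shorter and shorter records. On a unit-cost RAM with
$\Theta(\lg n)$-bit words, we do not know how to sort such records
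proportionally faster.

\medskip
\emph{Technique.} We look for a linear map over $\F$ that sends all but a few
keys to buckets of size $w^{O(1)}$. It is built from \emph{displacements}
$(\psi,v)\mapsto v+T\psi$, each of which removes a group $\psi$ of coordinates.
Conditional expectations yield a good matrix $T$, but they need $w^{O(1)}$
sorts. We can afford this only on lists that are shorter than $n$ by a factor
$\tau=w^{O(1)}$.

We therefore choose $T$ by looking only at groups of at least $\tau$ keys that
already agree on $(\psi,v)$, and keep these groups apart. The other keys may
collide. If many of them do, they form a group of fewer than $\tau2^{|\psi|}$
keys, and we separate this group by writing into $O(|\psi|)$ further
coordinates. This takes two recursive calls, one for each half of $\psi$. A key
that collides heavily in the first call is in a large group when the second call
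starts, so the second call protects it. Hence each key is passed further down by
at most one of the two calls, and the lengths of the records it contributes form
a geometric series. One run of this procedure removes a constant fraction of the
surplus coordinates. We repeat it, and the costs of the runs form a second
geometric series.

Displacements are due to Tarjan and Yao~\cite{TY79}. Their use for fast
deterministic hashing, and the plan of first reducing to small buckets, come
from~\cite{HMP01,Ruz08}. The accounting in which a key follows only one half of
a recursion is familiar from Kirkpatrick and Reisch~\cite{KR84}. The new part of
the argument is in Section~\ref{sec:find}.

\section{The general construction}\label{sec:general}

This section describes the construction in terms of sorts and scans. They are
implemented in the two models in Section~\ref{sec:models}. We regard $X$ as a
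subset of $\F^w$, and until Section~\ref{sec:models} we assume that $n$ is large
and $n\ge w^{20}$. Set
\[
\lambda=\ceil{6\lg w},\qquad \tau=2^\lambda,\qquad r=\ceil{\lg n}-\lambda .
\]
Then $w^6\le\tau<2w^6$ and $n/\tau\le 2^r<2n/\tau$.

\begin{definition}[List, pass, volume]
Let $\lambda\le d\le w$. A \emph{list of width $d$} is a sequence of $O(n)$
records of $O(d)$ bits each. It is cut into consecutive \emph{segments}, and one
bit in each record tells whether a segment starts there. Records of width $w$
are called \emph{wide}. A \emph{pass} is one of the following.
\begin{description}
\item[Sort.] Each segment of a list is sorted by specified bits of its records.
For a list of width $d$, this is allowed only if every segment has at most
$2^{O(d)}$ records.
\item[Scan.] A constant number of lists are read or written sequentially,
forwards or backwards. For each record of width $d$, the scan performs $O(1)$
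operations on strings of $O(d)$ bits. An operation is an addition, a
subtraction, a comparison, a shift, a bitwise Boolean operation, finding the
leading $1$ of a string, or evaluating one of $O(1)$ linear maps fixed before
the scan. A scan may also pack up to $\ceil{w/d}$ consecutive records of width
$d$ into one wide record, or unpack them.
\end{description}
Each record of width $d$ that a pass reads or writes is charged
$\kappa(d)=d\lg(2+w/d)$. The \emph{volume} of a sequence of passes is the sum of
these charges.
\end{definition}

The function $\kappa$ is increasing, $\kappa(d)\ge d$, and $\kappa(w)=O(w)$. We
often group the records of each segment by some value and tell each record the
size of its group, or the sum of a field over its group. This takes one sort and
two scans.

\begin{definition}[Excess]
For a multiset $Y$, let $\ex_\mu(Y)$ be the least number of elements that must
be deleted from $Y$ so that no element occurs more than $\mu$ times. When $Y$ is
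a list, two records count as the same element if they lie in the same segment
and have the same contents.
\end{definition}

If $Y$ is partitioned into $Y'$ and $Y''$, then clearly
\begin{equation}\label{eq:subadd}
\ex_{\mu'+\mu''}(Y)\le \ex_{\mu'}(Y')+\ex_{\mu''}(Y'').
\end{equation}

A \emph{Hankel matrix} is an $f\times\beta$ matrix over $\F$ with entries
$T_{ij}=t_{i+j-1}$. It is specified by $\beta+f-1$ bits. All our linear maps are
composed from Hankel matrices in a pattern that depends only on $n$ and $w$. The
\emph{description} of such a map is the list of these matrices.

\begin{definition}[Admissible map]
A linear map $h:\F^w\to\F^r$ is \emph{admissible} for $X$ if
\begin{enumerate}
\item[(P1)] the multiset $h(X)$ satisfies $\ex_{\tau^8}(h(X))\le 2wn/\tau$, and
\item[(P2)] the description of $h$ has $O(w\lg w)$ bits.
\end{enumerate}
\end{definition}

Both theorems rest on the next two lemmas.

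\begin{lemma}\label{lm:dictionary}
Given an admissible map $h$, one can construct a dictionary of $O(n)$ words for
$X$ by $O(w^3)$ passes of volume $O(nw)$. A lookup evaluates $h$ once and reads
$O(1)$ further words.
\end{lemma}

\begin{lemma}\label{lm:admissible}
An admissible map can be found by $O(w^4)$ passes of volume $O(nw)$. Every linear
map used in these passes has a description of $O(w\lg w)$ bits.
\end{lemma}

Their proofs share a slow subroutine. It applies the method of conditional
expectations to the universal family of Hankel matrices~\cite{MNT93}.

\begin{lemma}[Separation]\label{lm:separation}
Consider a wide list of $K$ items. Item $c$ consists of $\psi_c\in\F^\beta$,
$v_c\in\F^f$ and weights $a_c,b_c\in\{1,\dots,n\}$, where $\beta,f=O(w)$. Let $P$
be the set of ordered pairs $(c,c')$ of items that lie in the same segment and
have $\psi_c\ne\psi_{c'}$. By $O(w^3)$ passes of volume $O(Kw^4)$, one can find a
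Hankel matrix $T$ such that
\begin{equation}\label{eq:sep}
\sum_{\substack{(c,c')\in P\\ v_c+T\psi_c=v_{c'}+T\psi_{c'}}} a_cb_{c'}
\;\le\; 2^{-f}\sum_{(c,c')\in P}a_cb_{c'} .
\end{equation}
Within the same bounds, one can instead find a separate matrix for each segment,
with its own value of $f$, such that \eqref{eq:sep} holds in each segment.
\end{lemma}

We prove Lemmas~\ref{lm:separation} and~\ref{lm:dictionary} here, and
Lemma~\ref{lm:admissible} in Section~\ref{sec:find}.

\begin{proof}[Proof of Lemma~\ref{lm:separation}]
Say that $(c,c')\in P$ has \emph{type} $j$ if $j$ is the last coordinate in which
$\psi_c$ and $\psi_{c'}$ differ. Coordinate $i$ of $T(\psi_c+\psi_{c'})$ is then
$t_{i+j-1}$ plus a sum of bits $t_q$ with $q<i+j-1$.

Suppose that $t_1,\dots,t_p$ are fixed and the remaining bits are uniformly
random. Put $k_j=\min\{f,\max\{0,p-j+1\}\}$. For a pair of type $j$, the first
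$k_j$ coordinates of $T(\psi_c+\psi_{c'})$ are fixed, and the others are
independent and uniform. Let $T_p$ be the matrix in which the unfixed bits are
zero. The pair collides with probability $2^{k_j-f}$ if $v_c+T_p\psi_c$ and
$v_{c'}+T_p\psi_{c'}$ agree in their first $k_j$ coordinates. Otherwise it never
collides. In particular, for $p=0$ the expectation of the left side of
\eqref{eq:sep} is its right side.

To compute the contribution of type $j$ to the conditional expectation, group
the items of each segment by the coordinates of $\psi_c$ after $j$ together with
the first $k_j$ coordinates of $v_c+T_p\psi_c$. In a group, let $A_e$ and $B_e$
be the sums of $a_c$ and of $b_c$ over the items in which coordinate $j$ of
$\psi_c$ equals $e$. The group contributes $2^{k_j-f}(A_0B_1+A_1B_0)$.

After scaling by $2^f$, all these numbers are integers of $O(w)$ bits. Products
of integers, and products of a Hankel matrix with a vector, can be formed by
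shifting and adding in $O(w)$ scans. Summing over $j$, we obtain a conditional
expectation in $O(w^2)$ passes. Now fix the $O(w)$ bits $t_p$ in order, each time
choosing a value that does not increase the conditional expectation. This takes
$O(w^3)$ passes, each of volume $O(Kw)$.

For the last statement, let each item carry the matrix of its segment, and take
the sums and make the choices segment by segment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:dictionary}]
Sort $X$ by $(h(x),x)$. For each value of $h$, keep the first $\tau^8$ keys with
that value, or all of them if there are fewer. Put the other keys into a set
$Z$. By (P1), $|Z|\le 2wn/\tau$. A lookup for $x$ searches both $Z$ and the keys
kept for $h(x)$, which it finds through a directory with $2^r$ entries.

\begin{description}
\item[The keys that are kept.] We use the search trees of~\cite{AFK84,FG99}. Let
$k=2^{\floor{(\lg w)/2}}$. The keys kept for one value of $h$ are stored in a
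static $k$-ary search tree, whose $j$-th level from the bottom holds every
$k^j$-th key. As $\tau^8=w^{O(1)}$, the tree has constant height.

A node with keys $y_1<\dots<y_m$, where $m\le k$, has a \emph{sketch} of
$O(\sqrt w\lg w)$ bits. It lists, for each $i<m$, the first position at which
$y_i$ and $y_{i+1}$ differ. The sketch determines the shape and the branching
positions of the compacted binary trie of these keys. Descending this trie
according to the bits of $x$ at the branching positions leads to a key $y_i$ that
shares a longest prefix with $x$. If $x\neq y_i$, the rank of $x$ in the node is
determined by the sketch, the index $i$, the first position at which $x$ and
$y_i$ differ, and the bit of $x$ at that position. So a node is searched by
reading $O(1)$ words. The directory, the trees and the sketches are produced from
the sorted list by $O(1)$ wide scans.

\item[The set $Z$.] We use the two-level table of~\cite{FKS84}. Apply
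Lemma~\ref{lm:separation} to $Z$ as a single segment, with $\psi$ equal to the
key, $v=0$, unit weights and $f=\ceil{\lg n}$. The resulting matrix divides $Z$
into parts whose sizes $m_j$ satisfy $\sum_j m_j^2\le|Z|+|Z|^2/n\le 2n$.

Make each non-empty part a segment, and apply the last statement of
Lemma~\ref{lm:separation} with $f=\ceil{2\lg m_j}$ for part $j$. The right side of
\eqref{eq:sep} is less than $1$. Hence part $j$ is mapped injectively into a
table with fewer than $2m_j^2$ entries. The matrices and the tables occupy $O(n)$
words, and they can be written out by $O(1)$ wide passes. A lookup reads $O(1)$
words. The two applications of Lemma~\ref{lm:separation}, including the
computation of the hash values, have volume $O(|Z|w^4)=O(n)$.\qedhere
\end{description}
\end{proof}

\section{Finding an admissible map}\label{sec:find}

We now turn to Lemma~\ref{lm:admissible}. Its main ingredient removes a group of
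coordinates from short records, at a cost that depends on the length of the
records and not on the length of the keys.

\begin{definition}[Level-$i$ list]
For $i\ge0$, let $\beta_i=2^i\lambda$. A \emph{level-$i$ list} is a list $Y$ of
width $\beta_i$ whose records have the form
\[
(\psi,v,z)\in\F^{\beta_i}\times\F^{f}\times\F^{4(\beta_i-\lambda)},
\]
where $f=O(\beta_i)$ and every segment has at most $2^{f-\lambda}$ records. For a
linear map $A:\F^{\beta_i}\to\F^{f+4(\beta_i-\lambda)}$, let $Y^A$ be the list,
with the same segments, in which each record $(\psi,v,z)$ is replaced by
$(v,z)+A\psi$.
\end{definition}

\begin{lemma}[Absorption]\label{lm:absorb}
Given a level-$i$ list $Y$ with $N$ records, one can find a linear map $A$, with
a description of $O((i+1)\beta_i)$ bits, such that for every $\mu$,
\[
\ex_{\mu+\beta_i\tau^2}(Y^A)\le\ex_\mu(Y)+\beta_iN/\tau .
\]
The algorithm applies Lemma~\ref{lm:separation} fewer than $2^{i+1}$ times, to at
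most $2(i+1)N/\tau$ items in all. Apart from this, it makes $O(2^i)$ passes of
total volume $O(N\kappa(\beta_i))$.
\end{lemma}

We deduce Lemma~\ref{lm:admissible} from this lemma and then prove it.

\subsection{Shrinking the universe}

\begin{proof}[Proof of Lemma~\ref{lm:admissible}]
We work in stages. Between stages we hold a linear map
$\phi:\F^w\to\F^{r+g}$ and a sub-multiset $Y$ of $\phi(X)$ in which no element
occurs more than
\[
\mu=1+(w-r-g)\tau^2\le\tau^3
\]
times. At the start $\phi$ is the identity, $Y=X$ and $g=w-r\ge\lambda$.

A \emph{row} consists of the elements of $Y$ with given first $r$ coordinates,
which form its \emph{index}. A row has at most $\mu2^g\le2^{g+3\lambda}$ elements.
We store $Y$ row by row in wide records. Each holds a row index and the last $g$
coordinates of up to $\ceil{w/g}$ elements of that row. There are $O(ng/w+2^r)$
such records, so a pass over them has volume $O(ng)$.

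While $g\ge5\lambda$, we perform the following stage.

\begin{description}
\item[Step 1: Merge rows into buckets.] Let $s=\min\{r,g+2\lambda\}$, and write
each row index as $(\rho_1,\rho_2)\in\F^s\times\F^{r-s}$. Apply
Lemma~\ref{lm:separation} to the non-empty rows as a single segment, with
$\psi=\rho_1$, $v=\rho_2$, and both weights equal to the size of the row. Let $T$
be the matrix obtained. Place each row in the \emph{bucket} with index
$\rho_2+T\rho_1$. (If $s=r$, there is just one bucket.)

Distinct rows in the same bucket differ in $\rho_1$. So if $s=g+2\lambda$, then by
\eqref{eq:sep} the sum of the squares of the bucket sizes is at most
\[
n2^{g+3\lambda}+n^22^{s-r}\le 2n\,2^{s+\lambda}.
\]
If $s=r$, the same final bound holds because $n\le2^{r+\lambda}$. Delete all
buckets with more than $2^{s+2\lambda}$ elements. This deletes at most $2n/\tau$
elements.

\item[Step 2: Absorb.] Unpack the remaining buckets into a list with one segment
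per bucket, and keep the bucket indices in a separate wide list. The record of
an element consists of $\rho_1$ and its last $g$ coordinates. It has $s+g=O(g)$
bits, and together with the bucket index it determines the element. Hence this
list has $\ex_\mu=0$.

Let $i$ be the largest integer with $5\beta_i\le g$, and write $\beta=\beta_i$.
Then $i\ge0$ and $\beta>g/10$. Cut each record into fields $\psi$, $v$ and $z$ of
lengths $\beta$, $f$ and $4(\beta-\lambda)$, where
\[
f=s+g-5\beta+4\lambda\ge s+4\lambda .
\]
We have $f=O(\beta)$, and each segment has at most $2^{s+2\lambda}\le2^{f-\lambda}$
records. So this is a level-$i$ list. Let $A$ be the map given by
Lemma~\ref{lm:absorb}.

\item[Step 3: Update.] Compose $\phi$ with the linear map that sends a point of
$\F^{r+g}$ to
\[
\bigl(\rho_2+T\rho_1,\ (v,z)+A\psi\bigr)\in\F^{r+g-\beta}.
\]
Replace each record by $(v,z)+A\psi$, sort the segments, and keep at most
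$\mu+\beta\tau^2$ copies of each element. By Lemma~\ref{lm:absorb}, this deletes at
most $\beta n/\tau$ elements. Replace $g$ by $g-\beta$; the bound on multiplicities
then holds again. The new row index of an element consists of its bucket index
and the first $s$ bits of its record. Thus the new rows are contiguous, and one
scan packs them into wide records.
\end{description}

When $g<5\lambda$, let $h$ consist of the first $r$ coordinates of $\phi$. Each
stage multiplies $g$ by at most $0.9$, and the values of $\beta$ over all stages
add up to at most $w$.

\begin{description}
\item[(P1) holds.] A stage deletes at most $(2+\beta)n/\tau\le2\beta n/\tau$
elements, so at most $2wn/\tau$ are deleted in all. At the end, every row has at
most $2^{g+3\lambda}\le\tau^8$ elements.

\item[(P2) holds.] There are $O(\lg w)$ stages, and each adds
$O(w+\beta\lg w)$ bits to the description. The same bound covers all maps used
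along the way.

\item[Cost.] A stage applies Lemma~\ref{lm:separation} at most
$2^{i+1}\le\beta$ times, to at most $2^r+2(i+1)n/\tau=O(\beta n/\tau)$ items. Over
all stages, these applications take $O(w^4)$ passes of volume
$O(w^5n/\tau)=O(n)$. The rest of a stage takes $O(\beta)$ passes of volume
$O(n\kappa(g))$. Since $\kappa$ is increasing, the sum of these volumes is
\[
O\Bigl(n\sum_{t\ge0}\kappa(0.9^tw)\Bigr)
=O\Bigl(nw\sum_{t\ge0}0.9^t(t+1)\Bigr)=O(nw).
\]
Sorting and packing $X$ at the start also has volume $O(nw)$.\qedhere
\end{description}
\end{proof}

\subsection{Absorbing a group of coordinates}

\begin{proof}[Proof of Lemma~\ref{lm:absorb}]
We run the following recursive procedure on $Y$.

\begin{description}
\item[Step 1.] Group the records of each segment by $(\psi,v)$. A group with at
least $\tau$ records is a \emph{cluster}.

\item[Step 2.] Apply Lemma~\ref{lm:separation} with one item for each cluster,
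keeping the division into segments. The item of cluster $c$ has the cluster's
values of $\psi$ and $v$, and weights $a_c=|c|$ and $b_c=1$. Let $T$ be the matrix
obtained.

\item[Step 3.] In each segment, group the records that lie in no cluster by
$v+T\psi$. A group with at least $\tau$ records is a \emph{crowd}. If $i=0$, the
field $z$ is empty; return $A=T$.

\item[Step 4.] Write $\psi=(\psi_1,\psi_2)$ with both halves of length
$\beta_{i-1}$. Write $z=(v',z')$, where $v'$ has length $4\beta_{i-1}$ and $z'$ has
length $4(\beta_{i-1}-\lambda)$. Form a list $Y_1$ from the records that lie in
crowds. It has one segment for each crowd and each value of $\psi_2$ occurring in
that crowd, and its records are $(\psi_1,v',z')$. Call the procedure on $Y_1$, and
let $A_1$ be the result.

\item[Step 5.] Form a list $Y_2$ from the same records of $Y$. It has one segment
for each crowd, and its records are $(\psi_2,\,(v',z')+A_1\psi_1)$. Call the
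procedure on $Y_2$, and let $A_2$ be the result. Return the map
\[
A\psi=(T\psi,\ A_1\psi_1+A_2\psi_2).
\]
\end{description}

Records of one crowd that agree on $\psi$ also agree on $v$. As they lie in no
cluster,
\begin{equation}\label{eq:crowd}
\text{each value of $\psi$ occurs fewer than $\tau$ times in a crowd.}
\end{equation}
So a crowd has fewer than $\tau2^{\beta_i}$ records. For $i\ge1$ we have
$\tau2^{\beta_i}=2^{2\beta_{i-1}+\lambda}\le2^{4\beta_{i-1}-\lambda}$. Thus $Y_1$ and
$Y_2$ are level-$(i-1)$ lists, and the recursive calls are legitimate.

\begin{claim}\label{cl:excess}
Let $m_0=\tau+\tau^2$ and $m_i=2\tau+2m_{i-1}$. Let $\epsilon_0=1/\tau$ and
$\epsilon_i=1/\tau+2\epsilon_{i-1}$. Then for every $\mu$,
\[
\ex_{\mu+m_i}(Y^A)\le\ex_\mu(Y)+\epsilon_iN .
\]
\end{claim}

\begin{claim}\label{cl:once}
A record that lies in a crowd of the call on $Y_1$ lies in no crowd of the call
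on $Y_2$.
\end{claim}

These claims imply the lemma. The recurrences give
$m_i+2\tau=2^i(\tau^2+3\tau)$ and $\epsilon_i=(2^{i+1}-1)/\tau$. Hence
$m_i\le\beta_i\tau^2$ and $\epsilon_i\le\beta_i/\tau$, and Claim~\ref{cl:excess}
yields the stated bound on the excess.

There are $2^{i-j}$ calls at level $j$. Each applies Lemma~\ref{lm:separation}
once and contributes one Hankel matrix, of $O(\beta_j)$ bits, to the description
of $A$. This gives the bounds on the number of applications and on the length
of the description.

Fix a record of $Y$, and follow it through the recursion. It takes part in a
recursive call only if it lies in a crowd of the parent call.
Claim~\ref{cl:once} applies to every pair of sibling calls. By induction on the
depth, the record therefore lies in a crowd in at most one call at each level,
and it takes part in at most two calls at each level. So the calls at level $j$
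receive at most $2N$ records together. A call at level $j$ with $N'$ records
gives at most $N'/\tau$ items to Lemma~\ref{lm:separation}, and otherwise makes
$O(1)$ passes of volume $O(N'\kappa(\beta_j))$. The remaining bounds follow,
because
\[
\sum_{j\le i}\kappa(\beta_j)
\le\sum_{k\ge0}2^{-k}\beta_i\bigl(k+\lg(2+w/\beta_i)\bigr)=O(\kappa(\beta_i)).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:excess}]
We use induction on $i$. Partition $Y$ into the records $H$ that lie in
clusters, the records $Q$ that lie in crowds, and the remaining records $R$.

\begin{description}
\item[Clusters.] A segment has at most $2^{f-\lambda}$ clusters, so in Step~2 the
right side of \eqref{eq:sep} is at most $N/\tau$. Distinct clusters in one segment
with the same value of $v+T\psi$ must differ in $\psi$. Hence the clusters that
share their segment and their value of $v+T\psi$ with another cluster contain at
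most $N/\tau$ records. Delete these. If two of the remaining records of $H$ become
equal in $Y^A$, they belong to the same cluster. They then have the same $\psi$,
and so they were already equal in $Y$. Therefore
\[
\ex_\mu(H^A)\le\ex_\mu(Y)+N/\tau .
\]

\item[Remaining records.] Fewer than $\tau$ records of $R$ share a segment and a
value of $v+T\psi$. Therefore $\ex_\tau(R^A)=0$.

\item[Crowds.] Two records of $Q$ become equal in $Y^A$ only if they lie in the
same crowd. If $i=0$, a crowd has fewer than $\tau^2$ records, and so
$\ex_{\tau^2}(Q^A)=0$.

Let $i\ge1$. By \eqref{eq:crowd} we have $\ex_\tau(Y_1)=0$. The induction
hypothesis gives
\[
\ex_{\tau+m_{i-1}}(Y_1^{A_1})\le\epsilon_{i-1}N .
\]
Two records are equal in $Y_1^{A_1}$ exactly when they have the same crowd, the
same $\psi_2$ and the same value of $z+A_1\psi_1$. This is also the condition for
being equal in $Y_2$. So $\ex_{\tau+m_{i-1}}(Y_2)\le\epsilon_{i-1}N$, and a second use
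of the induction hypothesis gives
\[
\ex_{\tau+2m_{i-1}}(Y_2^{A_2})\le2\epsilon_{i-1}N .
\]
Two records are equal in $Y_2^{A_2}$ exactly when they have the same crowd and the
same value of $z+A_1\psi_1+A_2\psi_2$. This is also the condition for being equal
in $Q^A$. Therefore $\ex_{\tau+2m_{i-1}}(Q^A)\le2\epsilon_{i-1}N$.
\end{description}
Adding the bounds for $H$, $R$ and $Q$ by means of \eqref{eq:subadd} proves the
claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:once}]
Let $T_1$ be the matrix chosen in Step~2 of the call on $Y_1$. The first component
of $A_1\psi_1$ is $T_1\psi_1$. A crowd of that call consists of at least $\tau$
records that come from the same crowd of $Y$ and agree on $\psi_2$ and on
$v'+T_1\psi_1$. In $Y_2$ these records lie in one segment and agree on their first
two fields. So they lie in a cluster of the call on $Y_2$, and Step~3 of that
call leaves them out.
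\end{proof}

\section{Implementation in the two models}\label{sec:models}

By Lemmas~\ref{lm:dictionary} and~\ref{lm:admissible}, the whole construction
consists of $O(w^4)$ passes of volume $O(nw)$. It remains to carry out the passes
and the lookups in each model.

\subsection{External memory}

\begin{proof}[Proof of Theorem~\ref{thm:io}]
We may assume that $n$ is large. If $B\ge\sqrt n$, sort the keys and build a
$B$-tree, which has constant height. If $n<w^{20}$, sort the keys and store all of
them in one search tree of the kind used in Lemma~\ref{lm:dictionary}; this too
has constant height. From now on let $B<\sqrt n$ and $n\ge w^{20}$.

A list of $N$ records of width $d$ is stored without gaps, in $O(1+Nd/(wB))$
blocks. The linear maps that a scan needs have descriptions of $O(\lg w)$ words,
which fit in internal memory. So the cost of a scan is proportional to the
number of blocks it reads and writes.

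Let $L=\max\{1,\log_{M/B}(n/B)\}$. In a sort, the segments that occupy at most
$M/4$ words are sorted in internal memory as the list is read. Each longer
segment occupies at least one block and at most $O(n)$ words. Merge sort on its
packed records costs $O(L)$ I/Os per block.

Loading descriptions and managing the recursion take $O(\lg w)$ I/Os per pass.
Since $d\le\kappa(d)$, the lists handled by all the passes contain $O(nw)$ bits in
total. The construction therefore takes
\[
O\bigl((w^4\lg w+n/B)\,L\bigr)=O(\sort(n))
\]
I/Os, where we used $w^4\lg w\le\sqrt n\le n/B$.

A lookup reads the description of $h$ in $O(1+(\lg w)/B)$ I/Os, and then $O(1)$
further words. If $w=O(\lg n)$, cut the keys into $O(1)$ pieces of at most
$\frac14\lg n$ bits, and tabulate the restriction of $h$ to each piece. The tables
are written in $O(n^{1/4})=O(n/B)$ I/Os. By linearity, $h(x)$ is the sum of $O(1)$
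table entries, so a lookup takes $O(1)$ I/Os.
\end{proof}

\subsection{Logarithmic cost}

Here $w=O(\lg n)$, and so $n\ge w^{20}$ for large $n$. The point that needs care
is that a short record must be handled at a short address.

\begin{lemma}\label{lm:pass}
If $w=O(\lg n)$, a pass of volume $V$ can be carried out on the logarithmic-cost
RAM in time $O(V)+\sqrt n\,w^{O(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ram}]
(a) By Lemma~\ref{lm:pass}, the construction takes time
$O(nw)+\sqrt n\,w^{O(1)}=O(n\lg n)$.

For lookups we cut words into $O(1)$ pieces of at most $k=\floor{\frac16\lg n}$ bits
and use tables. The map $h$ is tabulated piece by piece. A Hankel matrix splits
into $O(1)$ Hankel blocks of size at most $k\times k$, and the product of a block
and a piece is read from a table with $2^{3k}\le\sqrt n$ entries. A sketch has
$o(\lg n)$ bits. Tables indexed by a sketch and a piece of $x$ therefore give the
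bits of $x$ at the branching positions, and further tables of size $n^{o(1)}$ give
the index $i$ and the rank. The first position at which two words differ is also
found piece by piece. All these tables have $O(\sqrt n)$ entries and are built in
time $\sqrt n\,w^{O(1)}$. A lookup now executes $O(1)$ instructions on operands and
addresses of $O(\lg n)$ bits.

(b) Regard each string as a sequence of chunks of $\ceil{\frac12\lg N}$ bits, of
which the last may be shorter. There are $O(\sqrt N)$ possible chunks. A set of
distinct strings of total length $N$ has $O(N/\lg N)$ members, so the strings
have $O(N/\lg N)$ chunks in all. Sort the strings
lexicographically~\cite[Section~3.2]{AHU74}, and build their trie over the
alphabet of chunks by comparing neighbours. This takes $O(N/\lg N)$ instructions
on numbers of $O(\lg N)$ bits.

For each edge of the trie, make a key from the number of its parent node and its
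chunk, with the number of the child node as data. Add dummy keys, if necessary,
so that there are $\Theta(N/\lg N)$ keys, and apply (a). Record at each node
whether a string ends there, and if so its data. The total time is $O(N)$. A
lookup for $x$ follows $O(1+|x|/\lg N)$ edges, each in time $O(\lg N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:pass}]
We reserve the first $O(n)$ registers as a work area. Lists are stored beyond it,
with $\ceil{w/d}$ records of width $d$ in each register. Fetching or storing such
a register takes time $O(w)$.

A register is unpacked by splitting it in half recursively, and packed by the
reverse process. The recursion has $O(\lg(2+w/d))$ levels, and on each level the
operands have $O(w)$ bits in total. Its stack lies at the start of the work area,
where addresses have $O(\lg w)=O(d)$ bits. So reading or writing a record takes
amortized time $O(d\lg(2+w/d))=O(\kappa(d))$. The packing and unpacking done by
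scans is carried out in the same way.

Fix a constant $\gamma>0$ with $\gamma w\le\frac12\lg n$, and let
$\delta=\floor{\gamma d}$. Then $2^\delta\le\sqrt n$, and a string of $O(d)$ bits
consists of $O(1)$ pieces of $\delta$ bits.

\begin{description}
\item[Scans.] Before the scan, tabulate its linear maps and the position of the
leading $1$ on pieces of $\delta$ bits. This takes time $\sqrt n\,w^{O(1)}$. Place
the tables at the start of the work area, in increasing order of width. The
tables for width $d$ then have addresses of $O(d)$ bits, and each operation on
strings of $O(d)$ bits takes time $O(d)$.

\item[Sorts.] Process the list in batches of whole segments. Close a batch when
it has at least $2^\delta$ records, or when the list ends. A batch has at most
$2^{O(d)}$ records. Unpack it into the start of the work area, where its addresses
have $O(d)$ bits, and attach to each record the number of its segment within the
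batch. Radix sort in base $2^\delta$ then needs $O(1)$ rounds. It takes time
$O(d(m+2^\delta))$ for a batch of $m$ records. This is $O(d)$ per record, except
that the last batch may take $O(d\sqrt n)$ more.\qedhere
\end{description}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV88} A.~Aggarwal and J.~S. Vitter. The input/output complexity of
sorting and related problems. \emph{Communications of the ACM}, 31(9), 1988.

\bibitem{AHU74} A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman. \emph{The Design and
Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{AFK84} M.~Ajtai, M.~Fredman and J.~Koml\'os. Hash functions for priority
queues. \emph{Information and Control}, 63(3), 1984.

\bibitem{AN96} N.~Alon and M.~Naor. Derandomization, witnesses for Boolean matrix
multiplication and construction of perfect hash functions. \emph{Algorithmica},
16, 1996.

\bibitem{BPZ07} F.~C. Botelho, R.~Pagh and N.~Ziviani. Perfect hashing for data
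management applications. arXiv:cs/0702159, 2007.

\bibitem{CR73} S.~A. Cook and R.~A. Reckhow. Time bounded random access machines.
\emph{Journal of Computer and System Sciences}, 7(4), 1973.

\bibitem{FG99} P.~Ferragina and R.~Grossi. The string B-tree: a new data structure
for string search in external memory and its applications. \emph{Journal of the
ACM}, 46(2), 1999.

\bibitem{FKS84} M.~L. Fredman, J.~Koml\'os and E.~Szemer\'edi. Storing a sparse
table with $O(1)$ worst case access time. \emph{Journal of the ACM}, 31(3), 1984.

\bibitem{HMP01} T.~Hagerup, P.~B. Miltersen and R.~Pagh. Deterministic
dictionaries. \emph{Journal of Algorithms}, 41(1), 2001.

\bibitem{HKKL26} Y.~Hu, J.~Kuszmaul, W.~Kuszmaul and J.~Liang. Nearly tight bounds
for deterministic dynamic dictionaries. arXiv:2612.29784, 2026.

\bibitem{KR84} D.~Kirkpatrick and S.~Reisch. Upper bounds for sorting integers on
random access machines. \emph{Theoretical Computer Science}, 28, 1984.

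\bibitem{MNT93} Y.~Mansour, N.~Nisan and P.~Tiwari. The computational complexity of
universal hashing. \emph{Theoretical Computer Science}, 107(1), 1993.

\bibitem{Mil98} P.~B. Miltersen. Error correcting codes, perfect hashing circuits,
and deterministic dynamic dictionaries. In \emph{Proc.\ SODA}, 1998.

\bibitem{Ram96} R.~Raman. Priority queues: small, monotone and trans-dichotomous.
In \emph{Proc.\ ESA}, 1996.

\bibitem{Ruz08} M.~Ru\v{z}i\'c. Constructing efficient dictionaries in close to
sorting time. In \emph{Proc.\ ICALP}, LNCS 5125, 2008.

\bibitem{TY79} R.~E. Tarjan and A.~C. Yao. Storing a sparse table.
\emph{Communications of the ACM}, 22(11), 1979.

\bibitem{YZ26} S.~Yingchareonthawornchai and G.~Zuzic. Constant-time dynamic
dictionaries need randomness. arXiv:2612.15100, 2026.

\end{thebibliography}

\end{document}
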